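\documentclass[preprint,amsmath,aps,amssymb,pra]{revtex4-1}
\begin{document}

\title{All-Order Master Equation and Its Domain of Convergence for a Charged Harmonic Oscillator in the Electromagnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Krylov expansion of the master equation for a charged oscillator in a blackbody field, with velocity coupling and a diamagnetic term, is known to fourth order. We obtain every order in closed form and derive a necessary and sufficient condition for geometric convergence at arbitrary oscillator frequency and temperature. With $\Omega$ the Drude cutoff and $\tau_e$ the radiation time of the bare charge, the series always converges for $\Omega\tau_e\le2/5$. At zero temperature it diverges for $\Omega\tau_e>1/2$, however weak the damping. We also find the exact radius of convergence of the expansion at fixed observed mass. For oscillator frequencies up to about $0.47\,\Omega$, this radius is the causality bound on the cutoff, at every temperature. The published third-order diffusion coefficients are corrected.
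\end{abstract}
\maketitle

\section{Introduction}

Most master equations for open quantum systems are truncations of a series in the system-bath coupling~\cite{breuer,weiss}. Terms beyond the second order are needed even to obtain the stationary state to second order~\cite{cummings}. They can be generated from ordered cumulants~\cite{kampen} or by recursion~\cite{gasbarri,nestmann}, but much less is known about the convergence of the series. Lampert et al.~\cite{lampert} studied the sixth and higher orders and found late-time divergences when the bath correlations decay algebraically. Agerskov and Nathan~\cite{agerskov} proved that an optimal truncation is exponentially accurate at weak coupling. Their result is asymptotic and requires bounded system coupling operators. Explicit convergence thresholds are available for rotating-wave models with Lorentzian spectra~\cite{breuer,vacchini,alhauser}.

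The damped oscillator is a natural test case beyond the rotating-wave approximation. Its exact time-local master equation is known for position coupling~\cite{haake,hpz,karrlein,ford2001,roura} and for bilinear couplings involving the momentum~\cite{ferialdi,huang}. Its long-time generator has been discussed recently in Ref.~\cite{diesel}. An exact solution at the physical coupling does not by itself settle convergence, which is decided by singularities at negative and complex couplings.

For a charged oscillator in the radiation field, Ford, Lewis, and O'Connell~\cite{ford1996} derived the master equation to third order by Krylov averaging, keeping the diamagnetic term. Kurt and Eryigit~\cite{kurt} evaluated the coefficients at finite cutoff $\Omega$ and added the fourth order. From the sizes of these terms they judged the expansion unsuitable for $\Omega\tau_e>0.1$, and they suggested that it might diverge very near $\Omega\tau_e=1$. To our knowledge, neither the higher orders nor the actual domain of convergence has been determined.

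The present work has three aims. The first is to give all orders of the expansion. The second, which is our main result, is to determine exactly when it converges geometrically. The third is to find the radius of convergence after mass renormalization. We use the Heisenberg-equation route to exact master equations~\cite{ford2001,roura}, and our summed coefficients have the structure familiar from position coupling~\cite{karrlein,roura}. What is new is their order-by-order identification with the Krylov series and the convergence results.

Section~\ref{model} introduces the model and gives the coefficients to all orders. Section~\ref{discus} compares them with the fourth-order results and presents the convergence criteria. Section~\ref{conc} summarizes the findings. The proofs are in the Appendix.

\section{Model and Method\label{model}}

We use the Hamiltonian of Refs.~\cite{ford1996,kurt},
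\begin{equation}
H=H_S+H_R+\epsilon\left(\frac{pA}{m}+\frac{A^2}{2m}\right),\qquad
H_S=\frac{p^2}{2m}+\frac{m\omega_0^2x^2}{2}.
\label{ham}
\end{equation}
Here $H_R$ describes the field oscillators and $A$ is linear in their coordinates. The parameter $\epsilon$ counts orders, and its physical value is $1$. The initial state is a product, with the field thermal at temperature $T$. The spectral density is $J(\omega)=m\tau_e\omega\,\Omega^2/(\omega^2+\Omega^2)$, where $\tau_e=2e^2/3mc^3$.

We set $\hbar=k_B=m=\Omega=1$ and write
\[
r=\omega_0/\Omega>0,\qquad g=\Omega\tau_e>0,\qquad f=(1+r^2)^{-1}.
\]
For $t>0$ the free field $A_0(t)$ has the correlation function
\begin{equation}
\langle A_0(t)A_0(0)\rangle=C(t)-\frac{ig}{2}e^{-t},\qquad
C(t)=\frac1\pi\int_0^\infty\!d\omega\,J(\omega)\coth\frac{\omega}{2T}\cos\omega t .
\label{corr}
\end{equation}

Krylov averaging expands the time-local generator in $\epsilon$ and, in each order, sends the initial time to $-\infty$. At $T=0$ each order is defined by the subsequent limit $T\to0$, as in Ref.~\cite{kurt}. In the Schr\"odinger picture the result has, to all orders, the form
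\begin{eqnarray}
\dot\rho_S&=&-i[H_S,\rho_S]-\tfrac12\Big(i\Delta[p^2,\rho_S]+ir\lambda[p,\{x,\rho_S\}]\nonumber\\
&&+D_{xx}[p,[p,\rho_S]]+rD_{xp}[p,[x,\rho_S]]\Big).
\label{master}
\end{eqnarray}
The mass renormalization $\Delta$, the decay constant $\lambda$, and the normal and anomalous diffusion coefficients $D_{xx}$ and $D_{xp}$ are normalized as in Ref.~\cite{kurt}.

All four are determined by the cubic
\begin{equation}
P(s)=(s^2+r^2)(s+a)-\epsilon^2gr^2=s^3+as^2+r^2s+r^2k,
\label{cubic}
\end{equation}
where $a=1+\epsilon g$ and $k=a-\epsilon^2g$. At $\epsilon=1$ this is the denominator of the known susceptibility of the oscillator~\cite{ford1988}. Let $s=-\mu(\epsilon)$ be the root with $\mu(0)=1$, and define
\begin{equation}
w=a-\mu=\frac{\epsilon^2gr^2}{\mu^2+r^2}.
\label{wdef}
\end{equation}
With $\nu_n=2\pi T|n|$, define also
\begin{equation}
X=T\sum_{n=-\infty}^{\infty}\frac{\nu_n+k}{P(\nu_n)},\qquad
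Y=r^2T\sum_{n=-\infty}^{\infty}\frac{\nu_n+a}{P(\nu_n)} .
\label{XY}
\end{equation}
At $T=0$, $T\sum_n$ is replaced by $\pi^{-1}\int_0^\infty d\nu$.

Our first result is that \emph{for every $n$, the $n$th-order Krylov contributions are the coefficients of $\epsilon^n$ in}
\begin{equation}
\lambda=-\frac wr,\qquad \Delta=-\frac{w\mu}{r^2},\qquad
D_{xx}=2wX,\qquad D_{xp}=\frac2r\left[(1+\Delta)Y-r^2X\right].
\label{coeff}
\end{equation}
No multiple time integrals remain. For example, Lagrange inversion of Eq.~(\ref{wdef}) at fixed $a$, followed by expansion about $a=1$, gives
\begin{equation}
\lambda^{(n)}=\sum_{j=1}^{\lfloor n/2\rfloor}
\frac{(-1)^j\,g^{n-j}\,r^{2j-1}}{j!\,(n-2j)!}
\left.\frac{d^{\,n-j-1}}{du^{\,n-j-1}}\frac1{(u^2+r^2)^j}\right|_{u=1}.
\label{lagrange}
\end{equation}
The first new term is $\lambda^{(5)}=2rg^3f^4[2g(1-r^2)+r^2(5-r^2)]$.

Equation~(\ref{coeff}) has a meaning even where its Taylor series diverges. At $\epsilon=1$ and $g\le2$, the exact time-local master equation exists at all times, and its coefficients tend to Eq.~(\ref{coeff}) as $t\to\infty$. There $-\mu$ is the only real root of $P$, and $X$ and $Y$ are the stationary values of $\langle x^2\rangle$ and $\langle p^2\rangle$. As with position coupling~\cite{haake,diesel}, the limiting generator is not of Lindblad form and applies after the initial transient.

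\section{Discussion\label{discus}}

We first compare Eq.~(\ref{coeff}) with Ref.~\cite{kurt}. Its expansion reproduces the $\lambda$ and $\Delta$ given there through fourth order. At high temperature the $n=0$ terms of Eq.~(\ref{XY}) dominate. They contribute
\begin{equation}
D_{xx}\simeq\frac{2Tw}{r^2},\qquad D_{xp}\simeq\frac{2Tw}{r\mu}.
\label{highT}
\end{equation}
The second and fourth orders again agree, but at third order we find
\begin{equation}
D^{(3)}_{xx}\simeq-4Tg^2f^2,\qquad D^{(3)}_{xp}\simeq-2Trg^2f^2(3+r^2).
\label{third}
\end{equation}
Reference~\cite{kurt} has $-2Tg^2f^2(3+r^2)$ and $-4Trg^2f^2(2+r^2)$, respectively.

The difference can be traced to the integrals called $T_{33}$ and $T_{34}$ there. At high temperature the correlation function is $g(T-i/2)e^{-t}$, and their definitions give
\[
T_{33}+iT_{34}=-4rg^2T\int_0^\infty\!dt\int_0^\infty\!dt'\,e^{-t-2t'+irt}
=-2Trg^2f\,(1+ir).
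\]
These are one half of the quoted values, and inserting them yields Eq.~(\ref{third}). Since $X$ has no term linear in $\epsilon$, the normal diffusion coefficient at any temperature is $D_{xx}^{(3)}=-2rg^2f^2\coth(r/2T)$.

We now turn to convergence in the range $0<g\le1$ considered in Ref.~\cite{kurt}. Define
\begin{equation}
G(s)=\frac{(1+s)(s^2+r^2)}{s^2+2r^2},\qquad
g_*=\max_{0\le u\le1}G(-u),\qquad
g_c=\min\{g_*,\,G(2\pi T)\}.
\label{gc}
\end{equation}
The discriminant of $P$, divided by $r^2$, is a quintic in $\epsilon$:
\begin{equation}
\Pi(\epsilon)=r^2(a^2+18ak-27k^2)-4a^3k-4r^4 .
\end{equation}
Our main result is that \emph{for every $r>0$ and $T\ge0$, all four series have radius of convergence greater than one if and only if}
\begin{subequations}
\label{crit}
\begin{eqnarray}
&&g<g_c,\quad\text{and}\label{crita}\\
&&\Pi\text{ has at most one zero, counted with multiplicity, in }|\epsilon|\le1.\label{critb}
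\end{eqnarray}
\end{subequations}
\emph{For $g>g_c$ at least one radius is less than one, so the Krylov series diverges.} The criterion has three explicit consequences.

(i) For $\omega_0\le\Omega/4$, condition~(\ref{critb}) follows from~(\ref{crita}), so $g_c$ is the exact threshold. For $r\to0$ one has $g_*\simeq1-3(r/2)^{2/3}$. If $\theta=2\pi k_BT/\hbar\omega_0$ is held fixed in this limit, then
\begin{equation}
g_c\longrightarrow\frac{1+\theta^2}{2+\theta^2}.
\end{equation}
The threshold $g\approx1$ suggested in Ref.~\cite{kurt} is therefore the classical one. When $k_BT\ll\hbar\omega_0$, divergence begins at $g\approx1/2$, although the relative linewidth $\omega_0\tau_e$ may be arbitrarily small.

(ii) For $\omega_0\ge\Omega/4$ one has $g_c=1/2$, and the domain of convergence does not depend on temperature. Condition~(\ref{critb}) cannot be dropped here. At $r=9/(17\sqrt3)$ and $g=8/17<1/2$, the cubic has a triple root at $\epsilon=-1$, so $\Pi$ has a multiple zero there.

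(iii) For $g\le2/5$ the series converges at all frequencies and temperatures, with radius greater than $(2/5g)^{1/2}$. Its $n$th terms are $O[(5g/2)^{n/2}]$, and in particular
\begin{equation}
|\lambda^{(n)}|\le\tfrac45\,(5g/2)^{n/2}.
\label{cauchy}
\end{equation}
By the example in (ii), the constant $2/5$ cannot be raised to $8/17$.

The value $g=1/2$ reflects an instability of the kind described by Dyson~\cite{dyson}. Minimizing Eq.~(\ref{ham}) over the field coordinates leaves the kinetic energy $(k/a)p^2/2$. At $\epsilon=-1$ one has $k=1-2g$, so the energy becomes unbounded below as $g$ passes $1/2$. The physical system has no such instability. It enters because the expansion counts $pA$ and $A^2$ as being of the same order.

This suggests expanding in the charge, with the observed mass $M=m(1+g)$ and the spring constant held fixed. The natural parameters are then
\begin{equation}
h=\frac{g}{1+g}=\frac{2e^2\Omega}{3Mc^3},\qquad b=\frac{r}{\sqrt{1+g}},
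\end{equation}
where $b$ is the observed frequency in units of $\Omega$. The causality bound on the cutoff, which expresses $m\ge0$, is $h\le1$~\cite{ford1988,oconnell}. Put $z=1/\mu$. At $\epsilon=1$ the cubic becomes
\begin{equation}
h=F(z)\equiv(1-z)(1+b^2z^2),\qquad z|_{h=0}=1.
\label{zeq}
\end{equation}
In units with $M=1$, Eq.~(\ref{master}) reads
\begin{eqnarray}
\dot\rho_S&=&-\tfrac i2[Zp^2+b^2x^2,\rho_S]+\tfrac i2w[p,\{x,\rho_S\}]\nonumber\\
&&-w\tilde X[p,[p,\rho_S]]-(Z\tilde Y-b^2\tilde X)[p,[x,\rho_S]].
\label{ren}
\end{eqnarray}
Here $Z=z/(1-h)$, $w=b^2(1-z)Z$, and
\begin{equation}
\tilde X=T\sum_n\frac{\nu_n+1}{\tilde P(\nu_n)},\qquad
\tilde Y=b^2T\sum_n\frac{(1-h)\nu_n+1}{\tilde P(\nu_n)},
\end{equation}
with $\tilde P(s)=(1-h)s^3+s^2+b^2(s+1)$. Equation~(\ref{coeff}) depends on $\epsilon$ and $g$ only through $\epsilon g$ and $\epsilon^2g$. The term of order $h^N$ is therefore fixed by the Krylov terms of order at most $2N$.

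Our last result is that \emph{at every $T\ge0$, the expansion of Eq.~(\ref{ren}) in $h$ has radius of convergence exactly $\min\{1,R\}$, where}
\begin{equation}
R=\frac{2(1+b^2)}{3\sqrt3\,b}\quad(b^2\le3),\qquad
R=F\!\left(\frac{1+\sqrt{1-3/b^2}}{3}\right)\quad(b^2\ge3).
\label{radius}
\end{equation}
The radius is never below $4/(3\sqrt3)\approx0.77$. It equals $1$ precisely when $b\le(3\sqrt3-\sqrt{11})/4\approx0.47$ or $b\ge2$. For $b$ in the first range, the series converges to the exact long-time generator for every positive bare mass. By comparison, the zero-temperature Krylov series diverges as soon as $h>1/3$.

\section{Conclusions\label{conc}}

We have obtained the Krylov master equation of a charged oscillator in a blackbody field to all orders, including the diamagnetic interaction. Its four coefficients follow from one root of a cubic and two Matsubara sums.

Conditions~(\ref{crit}) are necessary and sufficient for geometric convergence. The series converges well beyond $\Omega\tau_e=0.1$, but at zero temperature it diverges on the entire upper half of the range $0<\Omega\tau_e\le1$. The exact master equation remains regular there. When the observed mass is held fixed and the oscillator frequency is below about $0.47\,\Omega$, the expansion converges up to the causality bound. These thresholds are specific to the Drude form factor, and we have not treated other cutoffs.

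\appendix
\section{Summation and Convergence of the Krylov Series}

The Krylov hierarchy solves the von Neumann equation order by order, in the form $\dot\rho_S=B(t)\rho_S$. If $\Lambda(t)$ is the reduced dynamical map, this means $\dot\Lambda=B\Lambda$ as a power series in $\epsilon$. Hence $B=\dot\Lambda\Lambda^{-1}$. We compute this generator and then take $t\to\infty$ in each Taylor coefficient.

\subsection{Reduced dynamics}

As usual, the field is eliminated for discrete modes and the continuum kernels of Eq.~(\ref{corr}) are inserted afterwards. The divergent constant $\langle A_0^2\rangle$ drops out of all commutators. The Heisenberg equations become
\[
\dot x=p+\epsilon A,\qquad \dot p=-r^2x,\qquad
A(t)=A_0(t)-\epsilon g\int_0^t\!ds\,e^{-(t-s)}[p(s)+A(s)].
\]
With $w$ and $\Delta$ from Eqs.~(\ref{wdef}) and (\ref{coeff}), put $\eta=\epsilon(A-A_0)+wx-\Delta p$. Differentiation and Eq.~(\ref{wdef}) give the closed equation
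\[
\dot\eta=-\mu\eta+\epsilon(1-\mu)A_0 .
\]
Let $q=(x,p)^{\sf T}$, $e_1=(1,0)^{\sf T}$ and $v=(w,-\Delta)^{\sf T}$. Solving for $\eta$, we obtain
\begin{equation}
\dot q=Lq+e_1\left[e^{-\mu t}v^{\sf T}q(0)+\xi(t)\right],\qquad
L=\begin{pmatrix}-w&1+\Delta\\-r^2&0\end{pmatrix}.
\end{equation}
Here $\xi=K*A_0$, where $K(t)=\epsilon[\delta(t)+(1-\mu)e^{-\mu t}]$ and $*$ is convolution on $[0,t]$, with full weight for the delta function. One checks that $P(s)=(s+\mu)\det(s-L)$. In particular, $k=\mu(1+\Delta)$.

The solution is $q(t)=U(t)q(0)+N(t)$, with
\begin{equation}
U(t)=e^{Lt}\left[1+\int_0^t\!ds\,e^{-(L+\mu)s}e_1v^{\sf T}\right],\qquad
N=\phi*A_0,\qquad \phi=(e^{Lt}e_1)*K .
\label{U}
\end{equation}
The noise $N$ is Gaussian, and it commutes with and is independent of $q(0)$. Its symmetrized covariance, and its symmetrized correlation with $\xi$, are
\begin{eqnarray}
\Sigma(t)&=&\int_0^t\!\!\int_0^t\!ds\,ds'\,\phi(s)\phi(s')^{\sf T}C(s-s'),\nonumber\\
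d(t)&=&\int_0^t\!\!\int_0^t\!ds\,ds'\,\phi(s)K(s')C(s-s').
\label{Sd}
\end{eqnarray}
Since $\dot N=LN+e_1\xi$, they satisfy $\dot\Sigma=L\Sigma+\Sigma L^{\sf T}+e_1d^{\sf T}+de_1^{\sf T}$.

The characteristic function of the oscillator is $\chi_t(\zeta)=\chi_0(U^{\sf T}\zeta)\exp(-\zeta^{\sf T}\Sigma\zeta/2)$. Wherever $U$ is invertible, it obeys
\[
\partial_t\chi=\zeta^{\sf T}{\cal L}\,\nabla\chi-\tfrac12\zeta^{\sf T}{\cal D}\zeta\,\chi,
\]
with ${\cal L}=\dot UU^{-1}$ and ${\cal D}=\dot\Sigma-{\cal L}\Sigma-\Sigma{\cal L}^{\sf T}$. Writing $E=e^{-\mu t}e_1v^{\sf T}U^{-1}$, we have
\begin{equation}
{\cal L}=L+E,\qquad {\cal D}=e_1d^{\sf T}+de_1^{\sf T}-E\Sigma-\Sigma E^{\sf T}.
\label{LD}
\end{equation}
The second row of ${\cal L}$ is $(-r^2,0)$, and ${\cal D}_{22}=0$. This is Eq.~(\ref{master}) with the time-dependent coefficients
\[
r\lambda={\cal L}_{11},\qquad 1+\Delta={\cal L}_{12},\qquad
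D_{xx}={\cal D}_{11},\qquad rD_{xp}=-2{\cal D}_{12}.
\]

\subsection{Long-time limit}

Let $T>0$ and choose $0<\delta<\min\{1/4,2\pi T\}$. The kernel $C$ has a logarithmic singularity at $t=0$. Its decay is set by the poles of the integrand of Eq.~(\ref{corr}) at $\omega=\pm i$ and $\pm i\nu_1$. Thus $C(t)e^{\delta|t|}$ is integrable.

On a sufficiently small complex disc about $\epsilon=0$ we have $|\mu-1|<\delta$ and $e^{\pm Lt}=O(e^{\delta t})$. The bracket in Eq.~(\ref{U}) is $1+O(\epsilon^2)$ uniformly in $t$. It follows that, uniformly on the disc,
\[
\phi=O(e^{\delta t}),\qquad \Sigma=O(e^{2\delta t}),\qquad E=O(e^{-(1-2\delta)t}).
\]
Hence $E$ and $E\Sigma$ tend to zero, and the integral for $d(t)$ converges absolutely and uniformly. So ${\cal L}$ and ${\cal D}$, which are analytic in $\epsilon$, converge uniformly as $t\to\infty$. By Cauchy's formula, the limit commutes with taking Taylor coefficients.

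The limit of ${\cal L}$ is $L$, which gives $\lambda$ and $\Delta$. By analyticity, it suffices to identify the limit of ${\cal D}$ for small real $\epsilon\ne0$. Then $\phi$ decays exponentially and $\Sigma$ converges. Its derivative also converges, necessarily to zero, so
\[
{\cal D}\to-L\Sigma_\infty-\Sigma_\infty L^{\sf T}.
\]
The Laplace transform of $\phi$ is $\epsilon(s+1)(s,-r^2)^{\sf T}/P(s)$. Therefore
\[
\Sigma_\infty=\frac1\pi\int_0^\infty\!d\omega\,\coth\frac{\omega}{2T}\;
\frac{\epsilon^2g}{|P(-i\omega)|^2}\,{\rm diag}(\omega^3,\,r^4\omega).
\]
The factors multiplying the hyperbolic cotangent are ${\rm Im}\,\alpha(-i\omega)$, for $\alpha=(s+k)/P$ and $\alpha=r^2(s+a)/P$ respectively. Both functions are analytic for ${\rm Re}\,s\ge0$ and decay at infinity. We may therefore use
\[
\alpha(\nu)=\frac2\pi\int_0^\infty\!d\omega\,\frac{\omega\,{\rm Im}\,\alpha(-i\omega)}{\omega^2+\nu^2},\qquad
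T\sum_n\frac{2\omega}{\omega^2+\nu_n^2}=\coth\frac{\omega}{2T}.
\]
This gives $\Sigma_\infty={\rm diag}(X,Y)$ and proves Eq.~(\ref{coeff}). As $T\to0$, the sums~(\ref{XY}) tend to their integrals uniformly on a fixed small disc, so the result extends to $T=0$.

Now set $\epsilon=1$. Suppose that $P$ has one real root and a nonreal pair, and that $w<2\mu$. From Eq.~(\ref{U}),
\[
\det U=e^{-wt}(1+I),\qquad I(t)=\int_0^t\!ds\,v^{\sf T}e^{-(L+\mu)s}e_1 .
\]
Let $\kappa=\det(L+\mu)>0$ and $I_\infty=2w\mu/\kappa$. The Cayley--Hamilton theorem gives
\[
\ddot I+(2\mu-w)\dot I+\kappa(I-I_\infty)=0,\qquad I(0)=0,\quad\dot I(0)=w .
\]
The quantity $\dot I^2+\kappa(I-I_\infty)^2$ cannot increase. Since $w^2<4w\mu$,
\[
(I-I_\infty)^2\le I_\infty^2+w^2/\kappa<(1+I_\infty)^2 .
\]
Thus $1+I$ has a positive lower bound, $U$ is always invertible, and $E=O(e^{-(\mu-w/2)t})$. The kernel $\phi$ decays exponentially, and $C$ is integrable even at $T=0$, where it falls as $t^{-2}$. The preceding evaluation of the limit therefore applies for all $T\ge0$.

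Both suppositions hold for $g\le2$. Equation~(\ref{double}) below shows that the discriminant stays negative for $0\le\epsilon\le1$, and Eq.~(\ref{wdef}) gives $w<g$ and $\mu>1$. They also hold for every $g$ when $b^2<8/3$. In that case $F'<0$ on the real axis, and $w/\mu=y/(1-y)<2$ with $y=b^2z(1-z)<2/3$.

\subsection{Singularities of the drift coefficients}

Let $g\le1$, let $\mathbb D$ be the closed unit disc, and write
\[
\Phi(u,\epsilon)=P(-u)=(u^2+r^2)(1-u)+\epsilon g(u^2+r^2)-\epsilon^2gr^2 .
\]
The drift coefficients are analytic on $\mathbb D$ exactly when $\mu$ is. We show that this is equivalent to condition~(\ref{critb}). A root can be singular only where it is multiple~\cite{kato}, so the task is to decide which zeros of $\Pi$ involve $\mu$.

For real $\epsilon$, any multiple root is real. Writing it as $u=a\sigma$, the equations $\Phi=\partial_u\Phi=0$ give $r^2=a^2\sigma(2-3\sigma)$, so that $0<\sigma<2/3$, and
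\begin{equation}
\frac{\epsilon^2g}{a}=\frac{2(1-\sigma)^2}{2-3\sigma}\ge\frac89 .
\label{double}
\end{equation}
On $0\le\epsilon\le1$ the left side is at most $g/(1+g)$. Hence $\Pi$ has no zero on that segment. Since $\Pi(0)<0$, the only real root there is $\mu$.

Suppose first that (\ref{critb}) holds but the radius of convergence of $\mu$ is at most one. A singular point on the circle of convergence must be the only zero of $\Pi$ in $\mathbb D$, which is then real and simple. The root is not triple, because the discriminant vanishes at least to second order at a triple root. Between the origin and this point $\Pi<0$, so the other two roots are complex conjugates. It is they that merge. Thus $\mu$ remains simple and regular, a contradiction.

Conversely, suppose that $\mu$ is analytic on $\mathbb D$. We proceed in three steps.

First, $\mu$ is a simple root throughout $\mathbb D$. If it were multiple at some point, differentiating $\Phi(\mu(\epsilon),\epsilon)=0$ would give $\Phi=\partial_u\Phi=\partial_\epsilon\Phi=0$ there, with $\epsilon\neq0$. These equations imply in turn
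\[
u^2+r^2=2\epsilon r^2,\qquad a-u=\epsilon g/2,\qquad u=2r^2/g .
\]
Then $\epsilon$ is real and positive, which was excluded above.

Second, $\Pi$ has no nonreal zero in $\mathbb D$. Suppose that a root $u$ is real at some nonreal $\epsilon\in\mathbb D$. Then $\epsilon$ and $\bar\epsilon$ are the zeros of the real quadratic $\Phi(u,\cdot)$, so
\[
{\rm Re}\,\epsilon=\frac{u^2+r^2}{2r^2},\qquad
|\epsilon|^2=\frac{(u^2+r^2)(u-1)}{gr^2},\qquad
g(u^2+r^2)<4r^2(u-1).
\]
The inequality confines $u$ to an interval within $(1,\infty)$. Decrease $u$ to the lower end of this interval. Then $|\epsilon|$ decreases, and $\epsilon$ follows an arc in $\mathbb D$ that ends on $(0,1]$. At the end point the real root is $\mu$. Since $\mu$ is simple everywhere, $u=\mu$ along the whole arc.

The other two roots are therefore never real when $\epsilon\in\mathbb D$ is nonreal. They start at $\pm ir$, so on each half of the disc they stay on opposite sides of the real axis. They cannot meet each other, and they cannot meet $\mu$.

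Third, $\Pi$ has at most one zero on $[-1,0]$, and it is simple. Real critical points $u_\pm=(a\pm\sqrt{a^2-3r^2})/3$ of $\Phi$ exist on the subinterval where $a\ge\sqrt3\,r$. If this subinterval is not empty, it ends at $\epsilon=0$, where $\mu=1>u_+$. Because $\mu$ is simple, $\mu>u_+$ on all of it, and hence $\Phi(u_+,\epsilon)>0$. Now $\Pi$ is a constant multiple of $\Phi(u_+,\epsilon)\Phi(u_-,\epsilon)$, and
\[
\frac{d}{d\epsilon}\Phi(u_-,\epsilon)=g(u_-^2+r^2)-2\epsilon gr^2>0 .
\]
This proves the third claim, and with it (\ref{critb}).

\subsection{Two regions of analyticity}

The identity
\[
G(-u)-\frac12=\frac{u\,(u-2u^2-2r^2)}{2(u^2+2r^2)}
\]
shows that $g_*=1/2$ for $r\ge1/4$ and $g_*>1/2$ for $r<1/4$. For $r\le1/4$ the maximum is attained at some $u_*\in(0,1)$. We also have
\begin{equation}
\Phi(u,-1)=(u^2+2r^2)\,[G(-u)-g].
\label{minus}
\end{equation}
At $g=g_*$ this cubic is nonpositive for $u\ge0$ and has the double root $u_*$. Its third root, $(r^2-u_*^2)/2u_*$, is then nonpositive, so $u_*\ge r$. On the line $u=u_*+iy$ it follows that
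\[
|u^2+r^2|^2=(u_*^2+r^2)^2+2y^2(u_*^2-r^2)+y^4\ge(u_*^2+r^2)^2 .
\]
For $g<g_*$ and $\epsilon\in\mathbb D$, on this line,
\[
\left|\epsilon g-\frac{\epsilon^2gr^2}{u^2+r^2}\right|\le\frac{g}{g_*}(1-u_*)<|1-u| .
\]
No root can cross the line, so exactly one lies to its right. We conclude that
\begin{equation}
r\le\tfrac14,\ \ g<g_*\quad\Longrightarrow\quad
\mu\text{ is analytic and }{\rm Re}\,\mu>0\text{ on }\mathbb D .
\label{half}
\end{equation}

Next let $g\le2/5$ and $|\epsilon|^2\le2/(5g)$, so that $|\epsilon g|$ and $|\epsilon^2g|$ are both at most $2/5$. Put $S=\sqrt{1+r^2}$. On the circle $u=1+Se^{i\vartheta}/\sqrt2$,
\[
|u^2+r^2|^2=\left(\sqrt2S^2\cos\vartheta+\tfrac32S\right)^2+\tfrac14r^2S^2 .
\]
Therefore
\[
\left|\epsilon g-\frac{\epsilon^2gr^2}{u^2+r^2}\right|\le\frac25\left(1+\frac{2r}{S}\right)<\frac{S}{\sqrt2}=|1-u| .
\]
With $y=r/S$, the strict inequality reads $(1-y^2)(1+2y)^2<25/8$. It holds because the left side is largest at $y=(\sqrt{33}-1)/8$, where it is less than $3.1$.

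By Rouch\'e's theorem exactly one root lies inside the circle, so $\mu$ is analytic. The minimum modulus principle gives $|\mu^2+r^2|\ge rS/2$. Hence $|\lambda|\le4/5$, and Cauchy's estimate yields Eq.~(\ref{cauchy}). Also $|P(\nu)|\ge(\nu^2+r^2)(\nu+1/5)$ for $\nu\ge0$, so $X$ and $Y$ are analytic. This proves (iii).

\subsection{Singularities of the diffusion coefficients}

Assume that $\mu$ is analytic on $\mathbb D$. We show that the diffusion coefficients are analytic there exactly when $g<g_c$. Note that $w\ne0$ for $\epsilon\ne0$, by Eq.~(\ref{wdef}).

For $\nu\ge0$, $P(\nu)$ has two real zeros in $\epsilon$, of opposite signs. The negative one, $-\varrho(\nu)$, is nearer the origin and satisfies
\[
g\varrho+\frac{g\varrho^2r^2}{\nu^2+r^2}=1+\nu .
\]
Thus $\varrho$ increases strictly with $\nu$, and $\varrho(\nu)>1$ exactly when $g<G(\nu)$.

Let $T>0$. The terms of Eq.~(\ref{XY}) are $O(n^{-2})$ uniformly on compact sets, so the sums are meromorphic in $\epsilon$. The $n=0$ terms contribute exactly the right-hand sides of Eq.~(\ref{highT}). There are three cases.

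If $g\ge G(\nu_1)$, the terms $n=\pm1$ of $X$ are singular at $-\varrho(\nu_1)\in\mathbb D$, and no other term is. Their numerator there is $-\epsilon^2g\nu_1^2/(\nu_1^2+r^2)\ne0$. So $D_{xx}$ has a pole.

If $g\ge g_*$, Eq.~(\ref{minus}) excludes a simple positive root at $\epsilon=-1$. Hence $\mu(-1)\le0$, and $\mu$ vanishes somewhere on $[-1,0)$. Since $k=\mu(1+\Delta)$, this happens at $-\varrho(0)$. The terms with $n\ne0$ are regular there, so $D_{xp}$ has a pole by Eq.~(\ref{highT}).

If $g<g_c$, all terms with $n\ne0$ are regular on $\mathbb D$, and it remains to exclude $\mu=0$. For $g<1/2$ this follows from $k\ne0$. For $g\ge1/2$ we have $g_*>1/2$, hence $r<1/4$, and Eq.~(\ref{half}) applies.

At $T=0$ one has $g_c=G(0)=1/2$. For $g<1/2$, $P(\nu)$ does not vanish for $\nu\ge0$ and $\epsilon\in\mathbb D$, so both integrals are analytic. For $g\ge1/2$, let $\epsilon$ decrease to $-\varrho(0)\in\mathbb D$. Then $k\to0^+$ while $a$ has a positive limit, and $Y\sim(a/\pi)\ln(1/k)$. If both diffusion coefficients were analytic at that point, Eq.~(\ref{coeff}) would make $X$ and $Y$ meromorphic there. This is incompatible with a logarithmic divergence.

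Criterion~(\ref{crit}) is now proved, and (i) follows from Eq.~(\ref{half}). If $g>g_c$, either $\mu$ is singular in the open unit disc or one of the singularities just found lies there. In both cases the radius is less than one.

\subsection{Renormalized expansion}

We first show that $z(h)$ has radius of convergence $R$. Its possible singularities are the values of $F$ at the critical points
\[
z_\pm=\tfrac13\left(1\pm\sqrt{1-3/b^2}\right).
\]
Since $F'(z)\,z'(h)=1$, the function $z(h)$ is singular whenever it reaches one of these points.

For $b^2\ge3$ they are real, with $0<F(z_-)\le F(z_+)$. As $h$ increases from zero, $z$ decreases from $1$ and stays simple until it reaches $z_+$. The radius is $F(z_+)$.

For $b^2<3$, $F'$ has no real zero. A real value of $h$ then gives no multiple root, so the critical values are nonreal and conjugate. At a critical point $F=2b^2z(1-z)^2$. Using $z_+z_-=1/(3b^2)$ and $z_++z_-=2/3$, we find
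\[
|F(z_\pm)|^2=\frac{4(1+b^2)^2}{27b^2}.
\]
For nonreal $h$, no root of Eq.~(\ref{zeq}) is real. Along the ray to a critical value, the roots starting at $\pm i/b$ therefore stay in opposite half-planes. The collision at its end must involve $z(h)$, which gives Eq.~(\ref{radius}).

For $|h|<1$ and $\nu\ge0$ one has ${\rm Re}\,\tilde P(\nu)\ge(1-|h|)\nu^3+b^2$. Thus $\tilde X$ and $\tilde Y$ are analytic there for every $T\ge0$, and the radius for Eq.~(\ref{ren}) is at least $\min\{1,R\}$. If $R<1$, it equals $R$, because $Z=z/(1-h)$ is singular wherever $z$ is.

If $R\ge1$, let $h\to1^-$. Then $0<z<1$ and $Z=[1-b^2z(1-z)]^{-1}\ge1$, so $w\ge b^2(1-z)$ stays away from zero. The terms of $\tilde X$ increase to $T(\nu_n+1)/(\nu_n^2+b^2\nu_n+b^2)$. Their sum diverges, as does the corresponding integral at $T=0$. Hence $w\tilde X\to\infty$, and the radius is exactly $1$.

\begin{thebibliography}{99}
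\bibitem{breuer} H.-P. Breuer and F. Petruccione, \emph{The Theory of Open Quantum Systems} (Oxford University Press, 2002).
\bibitem{weiss} U. Weiss, \emph{Quantum Dissipative Systems} (World Scientific, 2008).
\bibitem{cummings} C. H. Fleming and N. I. Cummings, Phys. Rev. E \textbf{83}, 031117 (2011).
\bibitem{kampen} N. G. van Kampen, Physica \textbf{74}, 215 (1974).
\bibitem{gasbarri} G. Gasbarri and L. Ferialdi, arXiv:1707.06540.
\bibitem{nestmann} K. Nestmann and C. Timm, arXiv:1903.05132.
\bibitem{lampert} L. Lampert, S. Gadamsetty, S. Chaudhary, Y. Pei, J. Chen, E. Crowder, and D. Davidovi\'c, arXiv:2406.11088.
\bibitem{agerskov} J. Agerskov and F. Nathan, arXiv:2603.04504.
\bibitem{vacchini} B. Vacchini and H.-P. Breuer, Phys. Rev. A \textbf{81}, 042103 (2010).
\bibitem{alhauser} T. Alh\"auser and H.-P. Breuer, \emph{Expansion of time-convolutionless non-Markovian quantum master equations: A case study using the Fano-Anderson model}, preprint.
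\bibitem{haake} F. Haake and R. Reibold, Phys. Rev. A \textbf{32}, 2462 (1985).
\bibitem{hpz} B. L. Hu, J. P. Paz, and Y. Zhang, Phys. Rev. D \textbf{45}, 2843 (1992).
\bibitem{karrlein} R. Karrlein and H. Grabert, Phys. Rev. E \textbf{55}, 153 (1997).
\bibitem{ford2001} G. W. Ford and R. F. O'Connell, Phys. Rev. D \textbf{64}, 105020 (2001).
\bibitem{roura} C. H. Fleming, A. Roura, and B. L. Hu, Ann. Phys. \textbf{326}, 1207 (2011).
\bibitem{ferialdi} L. Ferialdi and A. Smirne, arXiv:1705.06245.
\bibitem{huang} Y.-W. Huang and W.-M. Zhang, arXiv:2204.09965.
\bibitem{diesel} N. Diesel, C. B\"acker, and W. T. Strunz, arXiv:2610.20258.
\bibitem{ford1996} G. W. Ford, J. T. Lewis, and R. F. O'Connell, Ann. Phys. \textbf{252}, 362 (1996).
\bibitem{kurt} A. Kurt and R. Eryigit, arXiv:1508.00739.
\bibitem{ford1988} G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. A \textbf{37}, 4419 (1988).
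\bibitem{dyson} F. J. Dyson, Phys. Rev. \textbf{85}, 631 (1952).
\bibitem{oconnell} R. F. O'Connell, Phys. Lett. A \textbf{313}, 491 (2003).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Chap.~II.
\end{thebibliography}
\end{document}
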